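\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\musph}{\mu^2_{\mathrm{SPH}}}
\newcommand{\n}{\mathbf n}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the axiomatic characterization\\ of the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Sheffield characterized the Brownian map among random geodesic
spheres by root invariance, scale invariance, and the conditional independence
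of filled metric balls, their complements and their slices. We give a short
proof of their theorem that uses neither the L\'evy net nor a branching
exploration of disks. The main point is that the sphere has the same law as an
infinitesimal slice. Two exchanges of marked points then determine the scaling
exponents, and an induction on the number of sampled points identifies the
surface. One of the original hypotheses turns out to be redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The Brownian map is the scaling limit of large uniform planar maps
\cite{LG13,Mie}. Miller and Sheffield \cite[Theorem~1.1]{MS} showed that it can
be recognized from a few qualitative properties. Its two marked points are
uniform. A filled metric ball and its complement are independent given a
boundary length. The ball splits along geodesics into independent slices, and
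all of this is scale invariant. Nothing is assumed about the exponents.

Their proof first builds the $\alpha$-stable L\'evy net and shows that three
constructions of it agree. It then identifies the net inside the surface,
constructs laws for the disks in its complement, explores these disks toward
their centers, and finds $\alpha$ by a martingale computation. Finally it
iterates the exploration to recover the area and the metric.

The proof given here stays at fixed distances from a marked point. A filled
ball is a Poisson collection of infinitesimal slices, which we call
\emph{gaps}, and the whole sphere is distributed like one gap. Each later step
applies the Mecke formula or the exponential formula to this Poisson process,
and compares the result with what is seen from another point.

\subsection{Relation with other work}

We know of no proof of the characterization other than that of \cite{MS}. Later
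work gave direct treatments of the net, the disks and the filled balls of the
Brownian map itself \cite{LG18,LG19,LG22,LGR}, and the branching exploration was
studied in \cite{BCK}. These papers do not address the converse.

Several of our ideas have earlier sources. The max-stability argument in
Lemma~\ref{lem:finite} is from \cite[Section~2.3]{MS}. The idea of exchanging
the target with a third point, to find the area exponent, is from
\cite[Section~4.3]{MS}. So is the plan of proving one inequality between the
metrics and concluding by root invariance, which goes back to Le Gall
\cite[Section~8.3]{LG13}. The branching structure of slices is due to Krikun
\cite{Kri} in the discrete setting. For $a=2$, equation \eqref{eq:loop} is the
one found in the physics literature \cite{KKMW,AW}. The independence of two
filled balls in the Brownian map appears in \cite{LG22}. Asking that two growth
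procedures commute is reminiscent of \cite{IK,Dub}. The steps that we believe
to be new are the derivation of \eqref{eq:loop} from the axioms, the
analyticity argument of Section~\ref{sec:two}, and the induction of
Section~\ref{sec:induction}.

\subsection{Theorem statement}

We consider measures $\mu$ on doubly marked spaces $(S,d,\nu,x,y)$. Here $(S,d)$
is a geodesic metric space homeomorphic to the sphere, and $\nu$ is a
\emph{good} measure: finite, without atoms, and of full support. The sphere is
oriented by a fair coin. Write
\[
A=\nu(S),\qquad D=d(x,y),\qquad \rho=d(x,\cdot).
\]
For $0<r<D$, the filled ball $B^\bullet(x,r)$ is the complement of the
$y$-containing component of $\{\rho>r\}$. For $0<t<D$ put
\[
H_t=B^\bullet(x,D-t),\qquad U_t=S\setminus H_t .
\]
As in \cite{MS}, these pieces are oriented marked disks, so that their
boundaries are known. They carry the restriction of $\nu$ and the metric given
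by paths in their interiors. Slices, defined in Section~\ref{sec:spheres}, are
marked at their three corners and carry the ordinary internal metric. We use
the Gromov-weak $\sigma$-algebra of \cite[Section~2.4]{MS}. The quantities below
are described by countably many conditions on distances between sampled
points, and we do not dwell on their measurability.

Given real exponents $a$ and $b$, let $\theta_c$ multiply areas by $c^a$ and
distances by $c^b$. The hypotheses of \cite[Theorem~1.1]{MS} are as follows. A
\emph{fixed} law is one that does not depend on $t$, $r$ or $n$.

\begin{enumerate}[({A}1)]
\item The measure $\mu$ is invariant under resampling $x$ or $y$ from $\nu/A$.
\item For every $t>0$ we have $0<\mu(D>t)<\infty$.
\item For every $t>0$ there is a random variable $Z_t$ such that, under
$\mu(\cdot\mid D>t)$ and given $Z_t$, the spaces $H_t$ and $U_t$ are
independent, and the law of $H_t$ is the image of a fixed law under
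$\theta_{Z_t}$.
\item The circle $\partial H_t$ carries a good measure $\beta$ of mass $Z_t$
that is a measurable function of the surface. Sample a point from $\beta$,
complete it to $n$ evenly spaced points, and cut $H_t$ along the leftmost
geodesics from these points to $x$. Given $Z_t$, the $n$ slices are i.i.d., and
their law is the image of a fixed law under $\theta_{Z_t/n}$.
\item For every $r>0$ there is a random variable $L_r$ such that, under
$\mu(\cdot\mid D>r)$ and given $L_r$, the ball $B^\bullet(x,r)$ and its
complement are independent, and the law of the complement is the image of a
fixed law under $\theta_{L_r}$.
\end{enumerate}

Let $\musph$ be the doubly marked Brownian map measure, recalled in
Section~\ref{sec:snake}.

\begin{theorem}\label{thm:main}
The measure $\musph$ satisfies {\rm(A1)--(A5)}. Conversely, suppose that $\mu$
satisfies {\rm(A1)--(A4)}. Then $a=2$ and $b=1/2$, and after a change of the
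unit of area, $\mu$ is a constant multiple of $\musph$.
\end{theorem}

The hypotheses cannot detect the two constants, which are left implicit in
\cite[Theorem~1.1]{MS}. Note that the converse does not use (A5).

\subsection{Outline}

Section~\ref{sec:prelim} constructs the gaps and shows that the sphere is
distributed like one of them. Section~\ref{sec:exponents} finds the exponents
and the joint law of area and boundary length. These two sections do not
mention the Brownian map, and throughout them $\mu$ satisfies (A1)--(A4).
Section~\ref{sec:bm} checks the axioms for $\musph$ and completes the proof.

From \cite{MS} we take only definitions. Apart from textbook results, we use
four facts about the Brownian map, listed in Section~\ref{sec:snake}. We often
use the Mecke formula \cite[Chapter~4]{LP}: in expectation, summing over
$k$-tuples of distinct points of a Poisson process is the same as adding $k$
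points to the process and integrating them against the intensity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Observations about metric spheres}\label{sec:spheres}

We call $\rho(z)$ the \emph{level} of $z$. A \emph{component at level $r$} is a
connected component $U$ of $\{\rho>r\}$, where $r>0$. Two components are nested
or disjoint. Set
\[
h(z,z')=\sup\bigl\{\min\nolimits_\eta\rho:\ \eta\text{ is a path from $z$ to }z'\bigr\}.
\]
Then $z$ and $z'$ lie in the same component at level $r$ if and only if
$h(z,z')>r$.

The boundary of a component is a Jordan curve. Indeed, take a finite
$\eps$-net of $\{\rho\le r-\eps\}$. Every point of $\{\rho\le r\}$ is joined to
the net inside $\{\rho\le r\}$ by a path of length at most $2\eps$. Hence
$\{\rho\le r\}$ is a locally connected continuum. It has no cut point, since it
is the closure of a connected open set. The complementary components of such a
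continuum are Jordan domains \cite[\S61.II]{Kur}.

For $w\in\partial U$, lift the geodesics from $w$ to $x$ to the universal cover
of $(S\setminus U)\setminus\{x\}$. The pointwise leftmost of two geodesics is a
geodesic, so by compactness there is a \emph{leftmost geodesic} $\gamma_w$. We
parameterize it by distance from $w$. The following facts come from exchanging
pieces of geodesics at points where they meet.
\begin{itemize}
\item Below any lower level, $\gamma_w$ is a leftmost geodesic for the
component at that level which contains $U$.
\item Leftmost geodesics do not cross. Two of them that start from the same
$\partial U$ coincide once they have met.
\item $\gamma_{w'}\to\gamma_w$ when $w'\to w$ from the left.
\end{itemize}
A \emph{slice} is the closed region of the cover that lies between two lifted
leftmost geodesics, down to their meeting point. This point is the \emph{apex},
and we take it to be $x$ if the lifts never meet. The \emph{depth} of the slice
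is the length of its two geodesic sides.

By a \emph{sample} we mean the point $y$ together with an i.i.d.\ sequence from
$\nu/A$. It is dense, and by (A1) its points and $x$ are exchangeable.

\subsection{From independent slices to Poisson gaps}

\begin{lemma}\label{lem:finite}
We have $b>0$. Almost everywhere, for every component $U$ and every $\eps>0$,
the set $\{\gamma_w(\eps):w\in\partial U\}$ is finite.
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of the depth under the fixed law in (A4).
For every $n$, the deepest of the $n$ slices has depth $D-t$. Comparing with
$n=1$ gives $F(r)=F(n^br)^n$. If $b\le0$, then $F$ takes only the values $0$ and
$1$, so the depth is constant and $b=0$. This makes $D$ constant on $\{D>t\}$,
contrary to (A2). Hence $b>0$ and $F(r)=\exp(-cr^{-1/b})$ for some
$c\in(0,\infty)$.

Take $n=2^j$. The number of slices deeper than $\eps$ is non-decreasing in $j$,
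and its conditional mean is at most $cZ_t\eps^{-1/b}$. It is therefore bounded.
Since the cut points become dense, the claim holds for $U_t$, for all rational
$t$. By (A1) it holds with any sample point in place of $y$. Every component is
contained in one of these components, at an arbitrarily close level.
\end{proof}

In the cover, $w\mapsto\gamma_w(\eps)$ is thus a left-continuous step function.
Suppose that it jumps at $w$ for some $\eps$. Then $\gamma_w$ and
$\lim_{w'\downarrow w}\gamma_{w'}$ are two geodesics that leave $w$ separately
and coincide after they meet again. The open region between them is the
\emph{gap} of $U$ with \emph{base} $w$. Its sides, apex and depth are defined as
for a slice. Every point outside $\overline U$ lies in a gap or on the side of
one.

We view a gap as an oriented metric measure space, with the internal metric of
its closure in the cover, marked at its base and apex. We write $A$ and $D$ for
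its area and depth. A gap of $U_t$ can be read from $H_t$, and also from any
slice containing it.

\begin{proposition}\label{prop:poisson}
There is a measure $\n$ on gaps, with $\theta_c\n=c\,\n$ for all $c>0$, such
that the following holds for every $t>0$. Given $(U_t,Z_t)$, the gaps of $U_t$
form a Poisson process of intensity $Z_t\n$, arranged in uniform cyclic order.
Moreover $a>0$.
\end{proposition}

\begin{proof}
Condition on $Z_t=\ell$. Mark each gap by the $\beta$-distance from the first
cut point of (A4) to its base. Almost surely no cut point is a base. Take
finitely many disjoint sets of gaps of depth greater than $\eps$, and count the
gaps of each set as a function of the mark. By (A4) these counting processes
have jointly stationary and independent increments. They jump by one, and never
simultaneously, so they are independent Poisson processes. Hence the marked
gaps are Poisson, with an intensity of the form
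$\mathrm{Leb}_{[0,\ell]}\otimes\n_\ell$.

Let $\n$ be the mean measure of the gaps in a slice with the fixed law of (A4).
Then $\theta_{\ell/n}\n=(\ell/n)\n_\ell$ for all $n$. This gives
$\theta_c\n=c\,\n$ for rational $c$, and then for all $c$ by monotonicity in the
depth. In particular $\n_\ell=\n$. The cyclically ordered gaps are a function of
$H_t$, so by (A3) we may also condition on $U_t$.

Finally, $\phi(\lambda)=\n[1-e^{-\lambda A}]$ is finite because $H_t$ has finite
area. It is increasing and satisfies $\phi(c^a\lambda)=c\,\phi(\lambda)$, so
$a>0$.
\end{proof}

Scaling shows that $\n(D>r)$ is a constant times $r^{-1/b}$. By the law of large
numbers,
\begin{equation}\label{eq:lln}
Z_t=\lim_{\eps\to0}
\frac{\#\{\text{gaps of $U_t$ of depth}>\eps\}}{\n(D>\eps)}\qquad\text{a.e.}
\end{equation}
We use this formula to define $Z_t$ for all $t$ at once. It shows that $Z_t$ is
a function of $H_t$. It is also a function of $U_{t'}$ for any $t'>t$, because
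geodesics to $x$ begin with shortest paths to $\partial U_{t'}$. We write
$A_t=\nu(U_t)$. For $t\ge D$ we set $A_t=A$ and $Z_t=0$, and there are no gaps.

\subsection{Typical points and their cyclic order}

\begin{lemma}\label{lem:neck}
Almost everywhere, $\overline{U_t}$ decreases to $\{y\}$ as $t\downarrow0$.
Consequently, distinct sample points satisfy
$h(z,z')<\min(\rho(z),\rho(z'))$.
\end{lemma}

\begin{proof}
Call $t<D$ a \emph{neck} if, for some $\delta<(D-t)/2$, the point
$\gamma_w(\delta)$ is the same for all $w\in\partial U_t$. This happens when the
second deepest gap is less than half as deep as the deepest. By
Proposition~\ref{prop:poisson}, the latter event has a constant probability
$c_0>0$ given $(U_t,Z_t)$.

We first show that necks accumulate at $D$. Fix a rational $t_0>0$ and let
$\p=\mu(\cdot\mid D>t_0)$. Let $E_t$ be the event that no rational $t'>t_0$ is a
neck with a value of $\delta$ such that $t'+2\delta<t$. On $\{t<D\}$ this event
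is determined by $U_t$. As $t\uparrow D$ it decreases to the event $E$ that there
is no rational neck in $(t_0,D)$.

For rational $\eta>0$, let $T$ be the first of the times
$t_0+\eta,t_0+2\eta,\dots$ at which $Z_T\le\eps$. Summing over the values of $T$
gives
\[
\p(E,\ T<D)\le(1-c_0)\,\p(E_T,\ T<D).
\]
If $Z_t>\eps$, the conditional probability that $D\le t+\eta$ is at most
$\exp(-\eps\,\n(D>\eta))=o(\eta)$. Hence $\p(T<D)\to1$ as $\eta\to0$. Also
$\p(D-T>\delta)\le\eps\,\n(D>\delta)$ for every $\delta>0$. Letting $\eta\to0$ and
then $\eps\to0$ yields $\p(E)\le(1-c_0)\p(E)$, so $\p(E)=0$.

It follows that $\partial B^\bullet(x,r)$ has diameter less than $r$ for
arbitrarily small $r$. By (A1), the same is true of the filled balls around $y$
as seen from $x$. The boundary of such a ball contains a point of level $D-r$,
so $\rho<D$ on the whole boundary. The ball therefore contains $U_t$ for small
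$t$. These filled balls decrease to $\{y\}$, because $S\setminus\{y\}$ is
path-connected. This proves the first claim. It gives $h(y,z)<\rho(y)$ for all
$z\ne y$, and the second claim follows by exchangeability.
\end{proof}

If $z\in U$, and $z'$ lies on $\partial U$ or on the side of a gap of $U$, then
$h(z,z')=\rho(z')$. So for every component $U$, each sample point lies in $U$ or
in a gap. In particular the gaps of $U_t$ carry all the area of $H_t$.

A \emph{ray} from $y$ is a geodesic to $x$ that is leftmost from its point on
$\partial U_t$, for every $t$. Rays exist: take leftmost geodesics from
$\partial U_t$ as $t\downarrow0$, and use Lemma~\ref{lem:finite} to extract a
subsequence that is eventually constant below each level. Choose a ray from
every sample point. These rays do not cross, and by Lemma~\ref{lem:neck} none of
them contains another sample point. Any finite number of them thus form a plane
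tree, once points where they touch without merging are pulled apart. Going
around these trees defines a \emph{cyclic order} on the sample. We say that $U$
\emph{separates} three points if they lie in three different gaps of $U$.

\begin{lemma}\label{lem:order}
Almost everywhere, the following hold for every component $U$.
\begin{enumerate}[\rm(i)]
\item The sample points of $U$ are ordered in the same way as the points where
their rays meet $\partial U$, ties aside. Every open arc of $\partial U$ is met
by rays from sample points of $U$ whose level is arbitrarily close to that of
$U$.
\item The gaps of $U$ correspond to the maximal cyclic intervals of sample
points outside $U$, and are in the cyclic order of their bases.
\item A component disjoint from $U$ lies in a single gap of $U$.
\item Two components that separate the same three sample points are nested.
\end{enumerate}
\end{lemma}

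\begin{proof}
The first part of (i) holds because rays do not cross. If $z\in U$ is within
$\eps$ of $w\in\partial U$, then its ray meets $\partial U$ within $2\eps$ of $w$.
This gives the second part. The ray from a point of a gap stays in the closed
gap down to the apex, so it lies between the rays from $U$ that meet $\partial U$
on either side of the base. By (i), such rays come between any two different
gaps, and this proves (ii).

A component $U'$ disjoint from $U$ avoids $\overline U$. It also avoids the
geodesics from $\partial U$ to $x$, since a geodesic that meets $U'$ starts in
$U'$. As $U'$ is connected, (iii) follows.

If $U'$ separates three points, then by (ii) it meets each of the three
intervals between them. An interval containing $U'$ must then contain two of
the points. It cannot be a gap of another component that separates them, so
(iv) follows from (iii).
\end{proof}

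We also record how $h$ behaves. A path that leaves a gap and returns to it can
be rerouted along the sides and through the base, without lowering its minimal
level. Hence $h$ can be computed inside a closed gap. If $u\in U$, and $z,z'$ lie
in different gaps of $U$ with bases $w,w'$, then
\begin{equation}\label{eq:h}
h(u,z)=h(w,z),\qquad h(z,z')=\min\bigl(h(w,z),h(w',z')\bigr).
\end{equation}
Indeed, a path that exits a gap meets a side, and from there one can climb to
the base.

\subsection{The sphere is a single gap}

The \emph{pattern} of points $z_1,\dots,z_k$ consists of their cyclic order, the
total area $A$, and the numbers $\rho(z_i)-\rho(z_1)$ and
$h(z_i,z_j)-\rho(z_1)$. The \emph{outline} of the sphere is the pattern of the
infinite sample, with $z_1=y$. The outline of a gap is defined in the same way,
with $z_1$ the base, placed before all the other points. In both cases
$D=\sup_i(\rho(z_1)-\rho(z_i))$ is a function of the outline.

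\begin{proposition}\label{prop:single}
Almost everywhere the ray from $y$ is unique, so the cyclic order involves no
choice. The law of the outline under $\mu$ is a constant multiple of its law
under $\n$.
\end{proposition}

\begin{proof}
Let $\phi=\n[1-e^{-A}]$ and choose $r$ with $\n(D>r)=\phi$. The exponential
formula gives
\[
\mu[1-e^{-(A-A_t)}]=\mu[1-e^{-\phi Z_t}]=\mu(D>t+r)\le\mu(D>r).
\]
Since $A_t\to0$, we get $\mu[1-e^{-A}]<\infty$. Put
$m_k(t)=\mu[Z_t^ke^{-A_t-\phi Z_t}]$. The same display shows that $m_1$ is
bounded. By the Mecke formula,
\begin{equation}\label{eq:mk}
\mu\Bigl[e^{-A}\sum\nu(J_1)\cdots\nu(J_k)\Bigr]=m_k(t)\,\n[Ae^{-A}]^k,
\end{equation}
where the sum is over $k$-tuples of distinct gaps of $U_t$.

Fix three sample points, and consider the other sample points that lie in
components separating these three, at levels arbitrarily close to their own.
If $z$ and $z'$ were two such points, Lemma~\ref{lem:order}(iv) would give
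$h(z,z')=\min(\rho(z),\rho(z'))$. So there is at most one, and by
exchangeability a.e.\ there is none. Thus for a.e.\ triple, $U_t$ does not
separate it when $t$ is small. By \eqref{eq:mk} and dominated convergence,
$m_3(t)\to0$ as $t\to0$. Therefore $m_2\le\sqrt{m_1m_3}\to0$. Since the total
area of the gaps tends to $A$, the case $k=2$ of \eqref{eq:mk} shows that the
area of the largest gap tends to $A$, in measure for $Ae^{-A}\mu$.

Two distinct rays from $y$ would be apart on $\partial U_t$ for all small $t$.
They would cut $H_t$ into two slices whose areas increase as $t\downarrow0$. Each
gap lies in one of these slices, so this is impossible.

Let $F$ be a bounded continuous function of the pattern of the first $k$ sample
points, vanishing for small $A$. Let $\overline F$ be its average over the
sample. By the Mecke formula,
\[
\mu\Bigl[e^{-A}\sum_J\overline F(J)\Bigr]=m_1(t)\,\n[e^{-A}\overline F].
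\]
With probability tending to one, $z_2,\dots,z_k$ all fall in the largest gap. By
Lemma~\ref{lem:order}(ii) and \eqref{eq:h}, their pattern with $y$ then differs
from their pattern in the gap only through the area and a shift of $\rho(z_1)$
by $t$. The sum is bounded by a constant times $A$, so the left side tends to
$\mu[e^{-A}\overline F]$. Hence $m_1(t)$ has a limit in $(0,\infty)$, and the
claim follows.
\end{proof}

We now multiply $\mu$, the boundary lengths and the areas by constants, so that
\begin{equation}\label{eq:norm}
\mu=\n\ \text{ on outlines},\qquad \mu(D>r)=(br)^{-1/b},\qquad
\mu[1-e^{-\lambda A}]=\lambda^{1/a}.
\end{equation}

\section{Determining the exponents}\label{sec:exponents}

\subsection{The branching mechanism}

For $\lambda\ge0$ and $p,r,t>0$, define
\[
u_t(p)=\mu[1-e^{-\lambda A_t-pZ_t}],\qquad
v(r)=\mu[1-e^{-\lambda A}\one_{D\le r}].
\]
We write $u^\lambda_t$ and $v_\lambda$ when $\lambda$ needs to be shown. The
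function $v$ is locally absolutely continuous, and it decreases strictly from
$\infty$ to $\lambda^{1/a}$. By \eqref{eq:norm} and the exponential formula,
\begin{equation}\label{eq:hull}
\E\bigl[e^{-\lambda\nu(H_t)}\one_{D-t\le r}\bigm|U_t,Z_t\bigr]=e^{-Z_tv(r)}
\qquad\text{on }\{D>t\}.
\end{equation}
Consequently
\begin{equation}\label{eq:flow}
u_t(v(r))=v(t+r).
\end{equation}
For $\lambda=0$ this says $u_t(p)=(p^{-b}+bt)^{-1/b}$. In particular
$\mu[Z_t]=1$.

\begin{lemma}\label{lem:psi}
There is a function $\psi=\psi_\lambda(p)$, real analytic for $\lambda,p>0$ and
continuous at $\lambda=0$, such that
\[
v'=-\psi(v),\qquad
\partial_tu_t(p)=-\psi(p)\,u_t'(p)=-\psi(u_t(p)),\qquad u_0(p)=p .
\]
It is positive for $p>\lambda^{1/a}$ and vanishes at $\lambda^{1/a}$. Also
$\psi_0(p)=p^{1+b}$ and $\psi'''\le0$.
\end{lemma}

\begin{proof}
The functions $u_t$ are holomorphic for $\re p>0$, with $|u_t'|\le\mu[Z_t]=1$. By
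\eqref{eq:flow} and Vitali's theorem, $u_t$ and $u_t'$ are continuous in $t\ge0$.
Differentiating \eqref{eq:flow} at points $r$ where $v$ is differentiable shows
that $v$ is $C^1$, with $v'(t+r)=u_t'(v(r))v'(r)$. Define $\psi(v(r))=-v'(r)$.
Then, for $p>\lambda^{1/a}$,
\[
p-u_t(p)=\psi(p)\int_0^tu_s'(p)\,ds,\qquad \psi(u_t(p))=\psi(p)u_t'(p).
\]
The first identity at $t=1$ extends $\psi$ to all $p>0$ with the stated
regularity. It also gives the sign and the zero. Both identities then hold for
all $p>0$ by analytic continuation. Finally, $\psi=\lim_{t\to0}(p-u_t)/t$ and
$u_t'''\ge0$, so $\psi'''\le0$.
\end{proof}

\subsection{Exchanging $y$ with a third point}

Add a point $z$ under the measure $\mu(dS)\,\nu(dz)$, and put
\[
\tau=\rho(y)-h(y,z),\qquad \tau'=\rho(z)-h(y,z).
\]
Both are positive by Lemma~\ref{lem:neck}. Let $Q_{\lambda,r}$ be the law of
$(\tau,\tau')$ when this measure is weighted by
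$e^{-\lambda A}\one_{h(y,z)\le r}$. Let $Q=Q_{0,\infty}$ be the unweighted law.
These measures are symmetric by (A1). By \eqref{eq:norm} they also describe a
point in a gap, with the base in place of $y$.

\begin{proposition}\label{prop:three}
We have $a=1+2b$. There is a constant $\kappa\in(0,\infty)$ such that
\begin{equation}\label{eq:Q}
Q_{\lambda,r}(d\tau,d\tau')
=\kappa\,\frac{v'(r+\tau)\,v'(r+\tau')}{v'(r)^2}\,d\tau\,d\tau' .
\end{equation}
Moreover, for all $\lambda\ge0$ and $p>0$,
\begin{equation}\label{eq:loop}
\psi_\lambda(p)^2=p^{a+1}-(a+1)\lambda p+a\lambda^{1+1/a}.
\end{equation}
\end{proposition}

We first need a bound that comes from planarity.

\begin{lemma}\label{lem:count}
We have $Q((0,1)^2)<\infty$.
\end{lemma}

\begin{proof}
Let $N_r$ be the number of components $U$ at level $r$ that do not contain $y$,
have at least three gaps deeper than $2$, and satisfy
$h(y,u)>\max(r,D)-1$ for $u\in U$. We estimate $I=\mu[\int N_r\,dr]$ in two ways.

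Such a component is contained in $U_t$, where $t=D-r+1\in(0,2)$. Choose one
sample point in each gap of $U_t$ that is deeper than $1$. If there are $N$ such
gaps, these points cut the cyclic order into $N$ intervals. A gap of $U$ deeper
than $2$ meets one of these gaps, and so contains it by
Lemma~\ref{lem:order}(ii). Hence $U$ meets at least three of the intervals.
Regard the intervals as the vertices of a convex $N$-gon, and assign to $U$ a
triangle on three intervals that it meets. By Lemma~\ref{lem:order}(iii) these
triangles have disjoint interiors. Therefore $N_r\le N$, and
\[
I\le\int_0^2\mu[Z_t]\,\n(D>1)\,dt<\infty .
\]

Alternatively, count $U$ by integrating $\nu(dz)/\nu(U)$ over it, and exchange
$y$ and $z$. Then $U$ becomes some $U_t$, and $z$ lies in one of its gaps. Within
that gap, the values of $\tau$ and $\tau'$ are less than $1$. Let $g(\ell)>0$ be
the probability that a Poisson variable of mean $\ell\,\n(D>2)$ is at least $3$.
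The Mecke formula gives
\[
I\ge Q((0,1)^2)\int_0^\infty\mu\bigl[Z_tA_t^{-1}g(Z_t);\,D>t\bigr]\,dt .
\]
The last integral is positive, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
\emph{Step 1: Translation invariance.} On $\{\tau>t\}$, the point $z$ lies in a
gap of $U_t$. Within that gap, the pair $(\tau,\tau')$ takes the value
$(s,\tau')$ with $s=\tau-t$. The condition $h(y,z)\le r$ says that every gap has
depth at most $r+s$. By the Mecke formula and \eqref{eq:hull},
\[
Q_{\lambda,r}(t+ds,d\tau')
=\mu\bigl[Z_te^{-\lambda A_t-v(r+s)Z_t}\bigr]\,Q_{\lambda,r}(ds,d\tau')
=\frac{v'(r+s+t)}{v'(r+s)}\,Q_{\lambda,r}(ds,d\tau').
\]
For $Q$ the factor is $\mu[Z_t]=1$. By symmetry the same identities hold in the
second coordinate. Lemma~\ref{lem:count} now shows that $Q$ is Lebesgue measure
times some $\kappa\in(0,\infty)$. Since $Q_{\lambda,r}\le Q$ is locally finite,
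\eqref{eq:Q} holds with some constant $\kappa(\lambda,r)$ in place of $\kappa$.

\emph{Step 2: Scaling.} The relation $\theta_c\n=c\,\n$ gives
\[
Q_{\lambda,r}((0,\eps)^2)
=\eps^{(a-1)/b}\,Q_{\lambda\eps^{a/b},\,r/\eps}((0,1)^2).
\]
For $\lambda=0$ and $r=\infty$ this forces $(a-1)/b=2$. In general, dividing by
$\eps^2$ and letting $\eps\to0$ gives $\kappa(\lambda,r)=\kappa$.

\emph{Step 3: The equation for $\psi$.} Let $\lambda>0$ and $p=v(r)$. By
\eqref{eq:hull},
\[
\partial_\lambda u^\lambda_t(p)=\mu\bigl[A_te^{-\lambda A};\,D\le t+r\bigr].
\]
Here $A_t$ is the area of $\{z:\tau<t\}$, and $D=h(y,z)+\tau$. So the right side
lies between $Q_{\lambda,r}(\tau<t)$ and $Q_{\lambda,r+t}(\tau<t)$. By
\eqref{eq:Q}, both are asymptotic to $t\kappa(p-\lambda^{1/a})/\psi_\lambda(p)$ as
$t\to0$.

The functions $(p-u^\lambda_t(p))/t$ are convex in $\lambda$ and converge to
$\psi_\lambda(p)$, so their $\lambda$-derivatives converge too. Hence
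\[
\partial_\lambda\bigl(\psi_\lambda(p)^2\bigr)=-2\kappa\,(p-\lambda^{1/a})
\qquad\text{for }0<\lambda<p^a .
\]
Integrate from $\psi_0(p)^2=p^{a+1}$. The condition
$\psi_\lambda(\lambda^{1/a})=0$ gives $2\kappa=a+1$. This proves \eqref{eq:loop}
for $p>\lambda^{1/a}$, and hence for all $p>0$ by analyticity.
\end{proof}

\subsection{Exchanging $x$ and $y$ forces $a=2$}\label{sec:two}

\begin{proposition}\label{prop:a}
We have $a=2$ and $b=1/2$.
\end{proposition}

We grow filled balls around both marked points. The region between them gives
a Laplace transform, and this transform cannot be holomorphic if the term
$p^{a+1}$ in \eqref{eq:loop} has a branch point.

\begin{lemma}\label{lem:K}
There is a function $K(p,q,\lambda)$, holomorphic where all three variables
have positive real part, such that $|K|\le(\re q)^{-1-b}$ and
\begin{equation}\label{eq:K}
|v_\lambda'(r+s)|=v_\lambda'(r)\,v_\lambda'(s)\,
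K\bigl(v_\lambda(r),v_\lambda(s),\lambda\bigr)
\qquad\text{for all }r,s,\lambda>0 .
\end{equation}
It satisfies $K(cp,cq,c^a\lambda)=c^{-1-b}K(p,q,\lambda)$ for $c>0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and work under $\mu(dS)\,dt$ on $\{\delta<t<D\}$. Let $H=H_t$, which
has radius $r=D-t$. Let $H'$ be the filled ball of radius $s=t-\delta$ around
$y$, as seen from $x$. These two balls are disjoint. Let $L$ and $L'$ be their
boundary lengths, defined by \eqref{eq:lln}, and let $m$ be the area outside
both. By (A1), the setup is symmetric in $H$ and $H'$.

The ball $H'$ can be read from $U_t$. It is the closed ball of radius $s$ around
$y$, together with the complementary components that stay away from
$\partial U_t$. So \eqref{eq:hull} gives the conditional law of the area and
radius of $H$, given $(L,H',L',m)$. By symmetry it does the same for $H'$.

Weight the measure by $e^{-\lambda A}$ and compute the density of $(r,s)$. On one
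hand it is $|v_\lambda'(r+s+\delta)|$. On the other hand, applying
\eqref{eq:hull} to each ball in turn, it is a.e.\ equal to
\[
v_\lambda'(r)\,v_\lambda'(s)\,K^\delta\bigl(v_\lambda(r),v_\lambda(s),\lambda\bigr),
\qquad
K^\delta(p,q,\lambda)=\int LL'\,e^{-pL-qL'-\lambda m}\,d\mu\,dt .
\]
For $\lambda=0$ we have $|v_0'(r+s+\delta)|\le|v_0'(r)|$, so
$K^\delta(p,q,0)\le q^{-1-b}$. Hence $K^\delta$ is holomorphic and obeys the
stated bound. By continuity the two densities agree everywhere. Montel's
theorem gives a limit $K$ along a sequence $\delta\to0$. Its homogeneity follows
from \eqref{eq:K} and the scaling relation
$v_{c^a\lambda}(c^{-b}r)=c\,v_\lambda(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a}]
\emph{Step 1: $a$ is an integer.} Take $\lambda=1$. By \eqref{eq:loop} and
analyticity, $\psi$ is the positive square root of $p^{a+1}-(a+1)p+a$ on
$(1,\infty)$, and the negative one on $(0,1)$. For $p>0$ and $q=v(s)>1$, put
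$W(p,q)=u_s(p)$, and abbreviate $K=K(p,q,1)$. We claim that
\begin{equation}\label{eq:W}
\partial_pW=\psi(q)K,\qquad \partial_qW=\psi(p)K,\qquad
\psi(W)=\psi(p)\psi(q)K .
\end{equation}
The first identity is \eqref{eq:K} when $p>1$, and it extends to $p>0$ by
analyticity. The other two follow from it by Lemma~\ref{lem:psi}.

The function
\[
f(\zeta)=\zeta+b^{-1}\sqrt a\,\zeta^{-b}
\]
has a simple zero with argument $\pi/(1+b)=2\pi/(a+1)$. Since $a>1$, we have
\[
\frac{2\pi}{a+1}<\frac{\pi(a+1)}{2a}<\pi .
\]
We can therefore choose a domain
$\Omega=\{C^{-1}<|\zeta|<C,\ |\arg\zeta|<\vartheta\}$ that contains this zero and
has $\vartheta<\pi(a+1)/(2a)$. For small $\eps$ and real $\zeta\in\Omega$, set
\[
p=\eps\zeta,\qquad q=\eps^{-1/b}\zeta,\qquad f_\eps(\zeta)=\eps^{-1}W(p,q).
\]
As $\eps\to0$ we have $s\sim q^{-b}/b=\eps\zeta^{-b}/b$. Also
$\partial_su_s=-\psi(u_s)$ and $\psi(0+)=-\sqrt a$. Hence $f_\eps\to f$ on the
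real part of $\Omega$.

We now continue in $\zeta$. The explicit square roots extend $\psi(p)$ and
$\psi(q)$ holomorphically to $\Omega$, with $\psi(p)=O(1)$ and
$\psi(q)=O(\eps^{-1-1/b})$. With $\omega=\zeta^{a/(a+1)}$, homogeneity gives
\[
K(p,q,1)=\zeta^{-1/2}\,K\bigl(\eps\omega,\ \eps^{-1/b}\omega,\ \omega^{-1}\bigr).
\]
By the choice of $\vartheta$, the argument of $\omega$ stays in a compact
subinterval of $(-\pi/2,\pi/2)$. So $K$ also extends to $\Omega$, and it is
$O(\eps^{1+1/b})$ there. By \eqref{eq:W},
\[
f_\eps'=\bigl(\psi(q)+\eps^{-1-1/b}\psi(p)\bigr)K .
\]
Thus $f_\eps$ extends holomorphically to $\Omega$, with $f_\eps'$ bounded
uniformly in $\eps$. By the theorems of Vitali and Hurwitz, $f_\eps$ has a simple
zero in $\Omega$ when $\eps$ is small.

Finally, the function $G=(\psi(p)\psi(q)K)^2+(a+1)\eps f_\eps-a$ is holomorphic
on $\Omega$. By \eqref{eq:W} and \eqref{eq:loop}, it equals
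$(\eps f_\eps)^{a+1}>0$ on the real axis. Hence $G'/G=(a+1)f_\eps'/f_\eps$
throughout $\Omega$. The residue at the simple zero shows that $a+1$ is an
integer.

\emph{Step 2: $a<3$.} Recall that $\psi_\lambda'''\le0$. If $a>3$, this fails for
$\psi_0(p)=p^{(a+1)/2}$. If $a=3$, then $\psi_1(p)=p^2-2p^{-1}+\cdots$ is a
convergent Laurent series near infinity. So $\psi_1'''(p)\sim12p^{-4}$, and it
fails again. Since $a=1+2b>1$, we conclude that $a=2$.
\end{proof}

\begin{remark}
This remark is not used below. Equation \eqref{eq:loop} gives
$v''=\frac{a+1}2(v^a-\lambda)$. For $1<a<2$ this is the equation of Brownian
motion indexed by a stable tree, which codes the spaces studied in \cite{ACM}.
There, a boundary of positive length should be able to shrink to a branch point
of the tree. The martingale computation in \cite[Section~4.6]{MS} has no term for
a sudden disappearance of this kind. Our argument needs no assumption about it.
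\end{remark}

\section{Identifying the Brownian map}\label{sec:bm}

\subsection{The Brownian snake construction}\label{sec:snake}

Under the snake excursion measure $\N$, an It\^o excursion of duration $A$ codes
a real tree $\mathcal T$. The labels $(X_s)_{0\le s\le A}$ are given by Brownian
motion indexed by $\mathcal T$, started from $0$ at the root. View $[0,A]$ as a
circle and put
\[
d^\circ(s,s')=X_s+X_{s'}-2\max\Bigl(\min_{[s,s']}X,\ \min_{[s',s]}X\Bigr).
\]
Let $d^*$ be the largest pseudometric below $d^\circ$ that vanishes on pairs of
times coding the same vertex. The Brownian map is the metric quotient, with
projection $\Pi$. Its area measure is the image of Lebesgue measure, $y=\Pi(0)$,
and $x$ is the image of the time at which $X$ is minimal. Up to a constant
factor, its law is $\musph$.

We have $\rho(\Pi(s))=X_s-\min X$ and $\N(D>t)=3/(2t^2)$. Also
$\theta_c\N=c\,\N$ with $a=2$ and $b=1/2$. The \emph{simple geodesic} from time
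$s$ to $x$ consists of the images of the first times after $s$ at which $X$
reaches each lower value. We use the following published facts.

\begin{enumerate}[({B}1)]
\item The quotient is a sphere. Two times are identified if and only if they
code the same vertex or $d^\circ(s,s')=0$. The tree of simple geodesics is
embedded in the sphere with the planar order given by time \cite{LG07,LGP}.
\item All geodesics to $x$ are simple. The geodesic is unique except from images
of cut points of $\mathcal T$. The value $h(\Pi(s),\Pi(s'))$ is the minimum of
$\rho$ over the segment of $\mathcal T$ between $s$ and $s'$
\cite[Theorem~1.4, Proposition~3.1 and Section~7]{LG10}.
\item Property (A1) holds \cite[Theorem~8.1]{LG10}, \cite{LG13,Mie}. It is stated
in this form in \cite[Section~2.6]{LG22}.
\item Prune $\mathcal T$ at the vertices where an ancestral line first reaches
the label $-t$. The times coding these vertices are the support of the exit
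local time, which is a continuous function of time determined by the pruned
snake. Let $Z_t$ be its total mass. Given the pruned snake, the removed
subtrees, with labels shifted by $t$ and marked by local time, form a Poisson
process of intensity $\mathrm{Leb}_{[0,Z_t]}\otimes\N$
\cite[Appendix]{LG18}; see also \cite[Section~2.3]{LGR}.
\end{enumerate}

By (B1) and (B2), the cyclic order of a sample is the cyclic order of its times.

\subsection{The Brownian map satisfies the axioms}

\begin{proposition}\label{prop:exist}
The measure $\musph$ satisfies {\rm(A1)--(A5)}.
\end{proposition}

\begin{proof}
Properties (A1) and (A2) were stated above. The orientation given by time is a
fair coin, because $\N$ is invariant under time reversal.

\emph{Step 1: The boundary measure.} By (B2), $U_t$ is the image of the vertices
whose ancestral line stays above $-t$. Its boundary is the image of the support
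of the exit local time. The two ends of a complementary interval of this
support are identified. Times with different local times modulo $Z_t$ are not,
by (B1), since (B4) puts labels below $-t$ between them on both sides. So local
time parameterizes $\partial U_t$, and we let $\beta$ be the image of Lebesgue
measure. The removed subtrees give the gaps. The measure $\beta$ is a function of
the metric space, by \eqref{eq:lln} applied to arcs.

\emph{Step 2: Independence.} Call a path a \emph{chain} if it consists of
finitely many arcs of simple geodesics. By the definition of $d^*$, any path can
be replaced by a uniformly close chain that has the same endpoints and is at
most slightly longer. So the internal metric of an open set is computed by the
chains in that set. The chains in $U_t$ are determined by the pruned snake.
Those in $H_t$ are determined by the removed subtrees in their cyclic order. Now
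(B4) and scaling give (A3).

The cut points in (A4) a.s.\ have unique geodesics to $x$. The slice between two
of them is the image of the subtrees marked between them, together with the
boundary arc. Its sides are traced by the running minima of their concatenated
labels, taken from the two ends. So these subtrees determine the area measure
and the chains of the slice. Property (A4) will follow from (B4) once we check
that chains compute the internal metric of the slice. This needs an argument,
because paths in a slice may touch $\partial U_t$.

For two sample points, the distance given by paths in the closed set
$B^\bullet(x,r)$ is monotone in $r$. The distance given by paths in its interior
lies between this function and its left limit. The two therefore agree for all
but countably many $r$. So for almost every $t$, and by scaling for every $t$,
the two metrics a.e.\ agree in the interior of $H_t$.

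Now cut a path in $H_t$ into short pieces, and push their endpoints slightly
down along geodesics. By the last paragraph, we can replace the path by a
uniformly close chain in $H_t$ that is at most slightly longer. If the path lies
in a slice, the parts of the chain that leave the slice can be replaced by arcs
of the sides, without increasing the length. This proves (A4).

\emph{Step 3: Fixed radii.} Work under $\N(dS)\,dt$ on $\{t<D\}$. The law of $Z_t$
is $\sigma$-finite, since \eqref{eq:flow} gives
$\int\N[1-e^{-Z_t}]\,dt<\infty$. By scaling, $\theta_{1/Z_t}U_t$ is independent
of $Z_t$. By (A3), it is then independent of $(Z_t,H_t)$. The radius $r=D-t$ is a
function of $H_t$, and $dt=dr$. Hence (A5) holds with $L_r=Z_{D-r}$ for almost
every $r$, and by scaling for every $r$.
\end{proof}

\subsection{The axioms determine the outline}\label{sec:induction}

From now on $\mu$ satisfies (A1)--(A4), and $\wt\mu$ is the Brownian map measure.
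Both are normalized as in \eqref{eq:norm}. A tilde marks objects defined under
$\wt\mu$.

\begin{proposition}\label{prop:outline}
The outline has the same law under $\mu$ and $\wt\mu$.
\end{proposition}

\begin{proof}
Let $M_k$ be the law of the pattern of $z_1,\dots,z_k$ under
$A^{-1}\mu(dS)\,\nu(dz_1)\cdots\nu(dz_k)$. By (A1) and \eqref{eq:norm}, this is
also the law of the pattern of the base of a gap and $k-1$ points in it, under
$\n\otimes\nu^{k-1}$. It suffices to prove that $M_k=\wt M_k$ for all $k\ge2$.

By Section~\ref{sec:exponents}, the two measures have the same $\psi_\lambda$,
and hence the same $v_\lambda$, $u_t^\lambda$ and $Q_{\lambda,r}$. So they give
the same law to $(A_t,Z_t)$, and $M_2=\wt M_2$. Let $k\ge3$, and suppose that
$M_j=\wt M_j$ for $j<k$.

Fix $\eps>0$. Call a component $U$ at level $r$ \emph{admissible} if it contains
none of $z_1,\dots,z_k$, it separates $z_1,z_2,z_3$, and
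\[
m:=\max_{i\le k}h(u,z_i)>r-\eps\qquad(u\in U).
\]
By Lemma~\ref{lem:order}(iv), admissible components are nested. They therefore
share the same value of $m$, and their levels lie in $[m,m+\eps)$. Let $T_\eps$ be
$\eps^{-1}$ times the Lebesgue measure of the set of these levels. Then
$T_\eps\le1$.

Let $F\ge0$ be a function of the pattern. Count each admissible component $U$ by
integrating $\nu(dy)/\nu(U)$ over it. By (A1) this gives
\begin{equation}\label{eq:rec}
\int F\,T_\eps\;A^{-1}d\mu\,d\nu^k
=\frac1\eps\int_0^\infty\mu\Bigl[A_t^{-1}\int F\,
\one_{\{U_t\text{ is admissible}\}}\,d\nu^k;\ D>t\Bigr]dt .
\end{equation}
On the right, the points are spread over $j\ge3$ gaps of $U_t$, so each gap
contains at most $k-2$ of them. Apply the Mecke formula to each way of grouping
the points. It produces a factor $Z_t^j$ and $j$ independent gaps in uniform
cyclic order. With its base, a gap containing $i$ points has a pattern of law
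$M_{i+1}$, and $i+1<k$. The other gaps contribute an independent area with
Laplace transform $\exp(-Z_t\sqrt\lambda)$. By Lemma~\ref{lem:order}(ii) and
\eqref{eq:h}, these data and $A_t$ determine both $F$ and admissibility. Hence
\eqref{eq:rec} has the same value for $\mu$ and $\wt\mu$.

In the Brownian map, $T_\eps=1$ for all small $\eps$. To see this, let $\xi$ be the
branch point of $\mathcal T$ between $z_1,z_2,z_3$. Along the segment from $\xi$ to
any $z_i$, the labels are Brownian and immediately go below the label of $\xi$.
So $m=\max_ih(\xi,z_i)<\rho(\xi)$. For $m<r<\rho(\xi)$, the component of $\xi$ at
level $r$ contains no $z_i$. It contains the images of neighborhoods of the
three times coding $\xi$, so it separates $z_1,z_2,z_3$.

Since $T_\eps\le1$ under $\mu$, Fatou's lemma now gives $M_k[F]\ge\wt M_k[F]$. By
\eqref{eq:norm}, the two measures give the same finite integral
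$\mu[A^{k-1}e^{-A}]$ to the positive function $e^{-A}$. So $M_k=\wt M_k$.
\end{proof}

\subsection{The outline determines the metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:exist} and~\ref{prop:a} give the first assertion and the
exponents. It remains to show that $\mu=\wt\mu$.

Weight both measures by $Ae^{-A}$ and normalize them to be probability measures.
By Proposition~\ref{prop:outline}, we can couple $S$ and its sample $(z_i)$ with a
Brownian snake and sample times $(s_i)$, where $s_1=0$, so that the outlines
agree. Then the areas and the cyclic orders agree, and
$\rho(z_i)=X_{s_i}-\min X$. We use $\rho$ also for the shifted labels on times and
on $\mathcal T$. With this notation, $h(z_i,z_j)$ is the minimum of $\rho$ on the
segment of $\mathcal T$ between $s_i$ and $s_j$.

\emph{Step 1: $d(z_i,z_j)\le d^\circ(s_i,s_j)$.} Suppose that $\rho>r>0$ on one of
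the two time intervals between $s_i$ and $s_j$. This interval covers the segment
of $\mathcal T$ between them, so $z_i$ and $z_j$ lie in the same component $U$ at
level $r$. If their rays met $\partial U$ at different points,
Lemma~\ref{lem:order}(i) would give sample points of level arbitrarily close to
$r$ in both intervals. So the rays meet $\partial U$ at the same point, and
$d(z_i,z_j)\le\rho(z_i)+\rho(z_j)-2r$. The same bound for $r=0$ is trivial, and
the claim follows.

Therefore $s_i\mapsto z_i$ extends to a continuous map $\Gamma\colon[0,A]\to S$
with $d(\Gamma(s),\Gamma(s'))\le d^\circ(s,s')$.

\emph{Step 2: Times coding the same vertex have the same image.} First suppose
that the vertex $\xi$ is coded by exactly two times $s,s'$. Suppose also that, on
the segment from some $s_i$ to $\xi$, the level first reaches $r=\rho(\xi)$ from
above at $\xi$. Let $U$ be the component of $z_i$ at level $r$, and let $[s,s']$
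be the interval that does not contain $s_i$.

A sample point lies in $U$ exactly when $\rho>r$ on the segment joining it to
$s_i$. So $[s,s']$ contains no sample time of $U$. On the other hand, sample
times of $U$ approach $s$ and $s'$ from outside $[s,s']$: take them close to the
vertices of the segment that precede $\xi$. The levels of these sample points
tend to $r$. Hence their rays meet $\partial U$ at points converging to
$\Gamma(s)$ and $\Gamma(s')$. If these limits were different, then by
Lemma~\ref{lem:order}(i) some ray from a sample point of $U$ would meet the open
arc from $\Gamma(s)$ to $\Gamma(s')$. The time of that point would lie in
$[s,s']$, which is impossible. Thus $\Gamma(s)=\Gamma(s')$.

Vertices of this kind are dense in every segment of $\mathcal T$. Indeed, the
labels are not constant on any subsegment, so it contains vertices
$\xi_1,\xi_2$ with $\rho(\xi_1)>\rho(\xi_2)$. Take $s_i$ coding a vertex close to
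$\xi_1$. Choose $r$ strictly between the two levels and different from the levels
of the countably many branch points. If $s_i$ is close enough, the first vertex
of level $r$ on the way from $s_i$ to $\xi_2$ lies in the subsegment and has the
required properties.

Now let $s,s'$ be any two consecutive times coding one vertex. The interval
between them codes a subtree. Approach the vertex along a segment of this
subtree by vertices of the above kind. Their pairs of times converge to $s,s'$,
so $\Gamma(s)=\Gamma(s')$ by continuity. A vertex is coded by at most three
times, which completes the step.

\emph{Step 3: Root invariance.} By Steps 1 and 2 and the definition of $d^*$,
\[
d(z_i,z_j)\le d^*(s_i,s_j)\qquad\text{for all }i\ne j .
\]
By (A1) for $\mu$, the left side has the law of $\rho(z_i)$. By (A1) for
$\wt\mu$, the right side has the law of $\rho(s_i)$. These two variables are
equal. So the two sides have the same law, and they are a.s.\ equal.

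Both samples are dense, so the correspondence extends to an isometry between the
Brownian map and $S$. It preserves $y$, and it preserves $x$, the only point of
level $0$. It preserves the area measure, which is $A$ times the limit of the
empirical measures of the sample. Hence $\mu=\wt\mu$.
\end{proof}

\end{document}
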